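\documentclass[12pt]{amsart}
\usepackage{times}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{corollario}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ps}{{\sf Psh}}
\newcommand{\Hess}{{\sf Hess}}
\newcommand{\A}{\mathcal A_p}
\newcommand{\Sp}{\mathcal S_p(D)}
\newcommand{\Om}{\Omega_{D,p}}
\newcommand{\vp}{\varphi}
\def\Re{{\sf Re}\,}

\begin{document}
\title[The Poisson kernel and an inscribed ball]{The pluricomplex Poisson kernel by comparison with an inscribed ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

Up to sign, the Poisson kernel of the unit disc $\D$ is the largest
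negative subharmonic function with a prescribed simple pole at a
boundary point. It is also the normal derivative of the Green
function. Both descriptions have counterparts in pluripotential
theory.

Throughout, $D\subset\C^n$, $n\geq 2$, is a bounded strongly convex
domain with smooth boundary, $p\in\de D$, and $\nu_p$ is the outer
unit normal at $p$. Lempert \cite{Le} used complex geodesics to
construct the pluricomplex Green function $L_{D,z}$ with pole at
$z\in D$. Building on work of Chang, Hu and Lee \cite{CHL}, Bracci
and Patrizio \cite{BP} constructed a solution $\Om$ of the
homogeneous Monge-Amp\`ere equation with a pole at $p$, now called the
{\sl pluricomplex Poisson kernel}. Its definition is recalled in
Section \ref{prelim}.

Write $\Gamma_p$ for the set of smooth curves
$\gamma:[0,1]\to D\cup\{p\}$ with $\gamma(1)=p$ and
$\gamma'(1)\notin T_p\de D$, and $\Sp$ for the set of functions $u$
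satisfying
\begin{equation}\label{family}
\begin{cases}
u\in\ps(D)\\
\limsup_{z\to x}u(z)\leq 0\quad\hbox{for all } x\in\de D\setminus\{p\}\\
\displaystyle\liminf_{t\to1}|u(\gamma(t))|(1-t)\geq
2\,\Re\frac{1}{\la\gamma'(1),\nu_p\ra}\quad\hbox{for all }\gamma\in\Gamma_p.
\end{cases}
\end{equation}
Bracci, Patrizio and Trapani proved the following
Phragm\'en-Lindel\"of theorem and its two complements
\cite[Theorem 5.1, Corollary 5.3, Theorem 6.1]{BPT}.

\begin{teo}\label{main}
The function $\Om$ belongs to $\Sp$, and $u\leq\Om$ for every
$u\in\Sp$. Moreover,
\begin{equation}\label{limit}
\lim_{t\to1}|\Om(\gamma(t))|(1-t)=2\,\Re\frac{1}{\la\gamma'(1),\nu_p\ra}
\end{equation}
for every smooth curve $\gamma:[0,1]\to D\cup\{p\}$ with
$\gamma(1)=p$ and $\la\gamma'(1),\nu_p\ra\neq0$, and
\begin{equation}\label{normal}
\Om(z)=-\frac{\de L_{D,z}}{\de\nu_p}(p),\qquad z\in D.
\end{equation}
\end{teo}

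The hard part is the third condition in \eqref{family} for $\Om$
itself. The value $\Om(\gamma(t))$ is read off the complex geodesic
joining $\gamma(t)$ to $p$, and this geodesic changes with $t$. In
\cite{BPT} it is controlled by realizing the geodesics as a
submanifold of a Banach space, by ruling out their degeneration with
an estimate of Huang, and by proving that the differentials of their
left inverses vary continuously. Huang and Wang \cite{HW} carried the
theory over to strongly linearly convex domains of class $C^3$ by
constructing the boundary spherical representation there. Bracci,
Saracco and Trapani \cite{BST} treated strongly pseudoconvex domains,
defining the kernel as an envelope and using Theorem \ref{main} as an
ingredient. Arosio, Bracci and Fiacchi \cite{ABF} gave a metric proof
which covers convex domains of finite type. It rests on the strong
asymptoticity theorems of \cite{AFGG}, \cite{AF}, which are obtained
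by scaling.

The purpose of this note is to prove Theorem \ref{main} with one
geodesic at a time and the explicit Kobayashi distance of a ball. Let
$B\subset D$ be a ball of radius $r$ tangent to $\de D$ at $p$. We
write the inequality $k_D\leq k_B$ along the geodesic from $z$ to $p$
and differentiate it at $p$. This gives the upper bound in
\begin{equation}\label{sandwich}
0\leq \Om(z)+2\,\Re\frac{1}{\la p-z,\nu_p\ra}\leq
\frac{\|p-z\|^2}{r\,|\la p-z,\nu_p\ra|^2},\qquad z\in D,
\end{equation}
and the lower bound follows from extremality. The right-hand side is
bounded along every curve in Theorem \ref{main}, so \eqref{sandwich}
is a quantitative form of \eqref{limit}. We quote only two classical
facts from Lempert's theory, (L1) and (L2) below. The proof uses no
families of geodesics, dual maps, left inverses or scaling, and it
does not use the results of \cite{BP} or \cite{CHL}.

Several ingredients have precedents. Inscribed balls were used to
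study horospheres by Abate \cite{Ab2}, and the limit taken in Lemma
\ref{ball} is the one in the usual proof of Julia's lemma. The
inequality $\Om\leq\Omega_{B,p}$ on $B$ appears in
\cite[Section 2]{BST} for the envelope, whose identification with the
function of \cite{BP} is Theorem \ref{main}. Here it is proved directly
from the geodesic definition. The inequality $u\leq\Om$ is obtained by
restriction to geodesics, as in \cite{BPT}. Section \ref{green} follows
the outline of \cite{ABF}, with a computation in $B$ in place of the
asymptoticity theorems. We do not recover the finite type case of
\cite{ABF}.

We also give short proofs of the other principal results of
\cite{BPT}. For these we do use the regularity established in
\cite{Le}, \cite{CHL} and \cite{BP}. The strong convexity of
horospheres follows by averaging two discs, and comes with a
curvature bound. The characterization of $\Om$ by its foliation
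follows because a holomorphic function vanishing on a boundary arc is
zero. Neither argument involves Jacobi fields.

The note is organized as follows. Section \ref{prelim} fixes the
definitions. In Section \ref{green} we prove \eqref{normal} and the
plurisubharmonicity of $\Om$, and in Section \ref{extremality} we
complete the proof of Theorem \ref{main}. Horospheres, uniqueness and
the reproducing formula are treated in Sections \ref{horo},
\ref{unique} and \ref{reproduce}.

\section{Preliminaries}\label{prelim}

We write $\la z,w\ra=\sum z_j\overline{w_j}$ and normalize the
Kobayashi distance by $\tanh k_\D(0,\zeta)=|\zeta|$. A {\sl complex
geodesic} is a holomorphic map $\vp:\D\to D$ which carries $k_\D$
isometrically to $k_D$. The following facts are due to Lempert
\cite{Le}; see also \cite[Chapter 2.6]{Ab}.
\begin{itemize}
\item[(L1)] For every $z\in D$ there is a complex geodesic $\vp$,
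smooth on $\oD$, with $\vp(0)=z$ and $\vp(1)=p$.
\item[(L2)] For every $w\in D$ the Green function is
$L_{D,w}=\log\tanh k_D(w,\cdot)$. It is plurisubharmonic in $D$ and
tends to $0$ at $\de D$.
\end{itemize}

Put
\[
h(z):=\la p-z,\nu_p\ra,\qquad P(\zeta):=\frac{1-|\zeta|^2}{|1-\zeta|^2}.
\]
By convexity, $\Re h>0$ in $D$. Let $\A$ be the set of holomorphic
maps $f:\D\to D$ which are smooth on $\oD$ and satisfy $f(1)=p$. For
$f\in\A$ put $N(f):=\la f'(1),\nu_p\ra$. Then, as $t\to1^-$,
\begin{equation}\label{taylor}
h(f(t))=N(f)(1-t)+o(1-t),\qquad \|f(t)-p\|=O(1-t).
\end{equation}
The number $N(f)$ is real, because
$\theta\mapsto\Re h(f(e^{i\theta}))$ has a minimum at $\theta=0$. It
is positive by Hopf's lemma applied to $\Re h\circ f$.

The pluricomplex Poisson kernel is given by
\begin{equation}\label{def}
\Om(z)=-\frac{1}{N(\vp)},\qquad \vp \hbox{ as in (L1)}.
\end{equation}
The proof of Theorem \ref{GvP} shows that the choice of $\vp$ does not
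matter. The automorphism of $\D$ which fixes $1$ and sends $0$ to
$\zeta$ has derivative $1/P(\zeta)$ at $1$. Hence \eqref{def} is
equivalent to
\begin{equation}\label{leaf}
\Om\circ\vp=-P/N(\vp)\quad\hbox{for every complex geodesic }\vp\in\A.
\end{equation}

This is the function of \cite{BP} and \cite{BPT}. Indeed, there one
takes $\nu_p=e_1$ and fills $D$ with geodesics $\vp_v\in\A$ such that
$\vp_v'(1)=v_1v$, where $\|v\|=1$ and $v_1>0$. The {\sl boundary
spherical representation} $\Phi_p:D\to\B^n$ is defined by
$\Phi_p(\vp_v(\zeta))=e_1+(\zeta-1)v_1v$, and $\Om$ is defined as the
pull-back of $-(1-\|w\|^2)/|1-w_1|^2$. Substitution gives
$\Om\circ\vp_v=-P/v_1^2$, and $v_1^2=N(\vp_v)$.

Finally, fix $r>0$ so small that the ball $B$ with center
$q=p-r\nu_p$ and radius $r$ lies in $D$. Put
\begin{equation}\label{beta}
\beta(a,b):=r^2-\la a-q,b-q\ra=r\,h(a)+r\,\overline{h(b)}-\la p-a,p-b\ra,
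\end{equation}
so that $B=\{a:\beta(a,a)>0\}$. The inequality $k_D\leq k_B$ and the
formula for the distance of a ball (see \cite[Chapter 2.2]{Ab}) give
\begin{equation}\label{key}
1-\tanh^2k_D(a,b)\ \geq\ 1-\tanh^2k_B(a,b)=
\frac{\beta(a,a)\,\beta(b,b)}{|\beta(a,b)|^2}
\end{equation}
for all $a,b\in B$.

\section{The normal derivative of the Green function}\label{green}

\begin{teo}\label{GvP}
Let $w_s:=p-s\nu_p$. As $s\to0^+$, the functions $L_{D,w_s}/s$
converge to $\Om$ locally uniformly in $D$. In particular $\Om$ is
continuous and plurisubharmonic, and \eqref{normal} holds.
\end{teo}

\begin{proof}
Let $z\in D$, take $\vp$ as in (L1), and put $N=N(\vp)$ and
$a_s=\vp(1-s/N)$. By \eqref{taylor} and \eqref{beta}, each of
$\beta(a_s,a_s)$, $\beta(w_s,w_s)$ and $\beta(a_s,w_s)$ equals
$2rs+o(s)$. Thus $a_s,w_s\in B$ for small $s$, and \eqref{key} gives
$k_D(a_s,w_s)\to0$. Since $\vp$ is a geodesic,
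$k_D(z,a_s)=\frac12\log\frac{2N-s}{s}$. Therefore
\[
k_D(z,w_s)+\tfrac12\log s\longrightarrow\tfrac12\log(2N).
\]
The left-hand side does not involve $\vp$, so $N$ depends only on $z$.
It is also $1$-Lipschitz in $z$ with respect to $k_D$, so the
convergence is locally uniform. As $\log\tanh k\sim-2e^{-2k}$ for
$k\to+\infty$, we get $L_{D,w_s}(z)/s\to-1/N=\Om(z)$ locally
uniformly.

By (L2), the limit is continuous and plurisubharmonic. Since
$L_{D,w_s}(z)=L_{D,z}(p-s\nu_p)$ and $L_{D,z}(p)=0$, it equals the
right-hand side of \eqref{normal}.
\end{proof}

\section{Extremality}\label{extremality}

\begin{teo}\label{extremal}
The function $\Om$ is the greatest element of $\Sp$.
\end{teo}

We need two lemmas. The first one replaces all the information on
families of geodesics used in \cite{BPT}.

\begin{lemma}\label{ball}
For every $z\in D$,
\[
|\Om(z)|\ \geq\ \frac{\beta(z,z)}{r|h(z)|^2}
=2\,\Re\frac1{h(z)}-\frac{\|p-z\|^2}{r|h(z)|^2}.
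\]
\end{lemma}

\begin{proof}
If $z\notin B$, then $\beta(z,z)\leq0$ and there is nothing to prove.
Let $z\in B$ and take $\vp$ as in (L1). By \eqref{taylor} and
\eqref{beta},
\[
\beta(\vp(t),\vp(t))=2rN(\vp)(1-t)+o(1-t),\qquad
\beta(z,\vp(t))\to r\,h(z).
\]
So $\vp(t)\in B$ for $t$ near $1$. Since $\tanh k_D(z,\vp(t))=t$,
inequality \eqref{key} reads
\[
1-t^2\geq\frac{\beta(z,z)\,\beta(\vp(t),\vp(t))}{|\beta(z,\vp(t))|^2}.
\]
Dividing by $2(1-t)$ and letting $t\to1$, we obtain
$1\geq N(\vp)\beta(z,z)/(r|h(z)|^2)$. By \eqref{def}, this is the
claim.
\end{proof}

The second lemma is the classical Phragm\'en-Lindel\"of theorem. We
include the standard proof, which is also the argument of
\cite[Lemma 5.2]{BPT}.

\begin{lemma}\label{PL}
Let $c>0$ and let $v\leq0$ be subharmonic in $\D$. If
$\limsup_{t\to1^-}v(t)(1-t)\leq-2c$, then $v\leq-cP$.
\end{lemma}

\begin{proof}
Fix $0<a<c$ and put $U(w)=v\left(\frac{w-1}{w+1}\right)+a\,\Re w$ for
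$\Re w>0$. This function is subharmonic and $U\leq a\,\Re w$. By
hypothesis $U(x)<0$ for large real $x$, so $U\leq M$ on $(0,\infty)$
for some $M\geq0$.

Let $\epsilon>0$. In the quadrant $0<\pm\arg w<\pi/2$, the function
$U-\epsilon\,\Re\big[(e^{\mp i\pi/4}w)^{3/2}\big]$ tends to $-\infty$
at infinity and has upper limit at most $M$ on the two sides. The
maximum principle and $\epsilon\to0$ give $U\leq M$ in the whole
half-plane. Now $U-\epsilon\,\Re (w^{1/2})$ tends to $-\infty$ at
infinity and has upper limit at most $0$ on the imaginary axis, so in
the same way $U\leq0$. Since $P\left(\frac{w-1}{w+1}\right)=\Re w$, this
says that $v\leq-aP$. Let $a\to c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
The function $\Om$ is negative, and it is plurisubharmonic by Theorem
\ref{GvP}. So it satisfies the first two conditions in \eqref{family}.
Let $\gamma:[0,1]\to D\cup\{p\}$ be differentiable at $1$, with
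$\gamma(1)=p$ and $\lambda:=\la\gamma'(1),\nu_p\ra\neq0$. Then
\begin{equation}\label{curve}
\frac{1-t}{h(\gamma(t))}\to\frac1\lambda,\qquad
\frac{\|p-\gamma(t)\|^2}{|h(\gamma(t))|^2}=O(1)\qquad\hbox{as } t\to1.
\end{equation}
Lemma \ref{ball} now gives
$\liminf_{t\to1}|\Om(\gamma(t))|(1-t)\geq2\,\Re(1/\lambda)$. Hence
$\Om\in\Sp$.

Let $u\in\Sp$ and $z\in D$. Choose a complex line through $z$
orthogonal to $\nu_p$. On this line $h\equiv h(z)\neq0$, so the line
misses $p$. The maximum principle on its intersection with $D$ gives
$u(z)\leq0$. Next, for $f\in\A$ the curve $f|_{[0,1]}$ belongs to
$\Gamma_p$. Thus Lemma \ref{PL} applies to $u\circ f$ with $c=1/N(f)$,
and yields
\begin{equation}\label{disc}
u(f(0))\leq-1/N(f).
\end{equation}
Taking for $f$ the geodesic in (L1), we get $u(z)\leq\Om(z)$.
\end{proof}

\begin{corollario}\label{twosided}
The estimate \eqref{sandwich} and the limit \eqref{limit} hold.
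\end{corollario}

\begin{proof}
The function $-2\,\Re(1/h)$ is negative and pluriharmonic in $D$. By
\eqref{curve} it belongs to $\Sp$, so it is at most $\Om$. Together
with Lemma \ref{ball}, this is \eqref{sandwich}. Then \eqref{limit}
follows from \eqref{sandwich} and \eqref{curve}.
\end{proof}

This completes the proof of Theorem \ref{main}. Applying \eqref{disc}
to $u=\Om$ and comparing with \eqref{def}, we also obtain a disc
formula.

\begin{corollario}\label{discformula}
Let $\Lambda:=-1/\Om$. For every $z\in D$,
\[
\Lambda(z)=\min\{N(f): f\in\A,\ f(0)=z\}.
\]
\end{corollario}

\begin{nota}
The proof is unchanged if $\Gamma_p$ is defined with $C^1$ curves. The
assumption $n\geq2$ served only to show that $u\leq0$. For $n=1$ this
inequality must be added to \eqref{family}, since $P$ satisfies the
three conditions in $\D$.
\end{nota}

\section{The curvature of horospheres}\label{horo}

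By \cite{BP}, the function $\Om$ is smooth on
$\overline D\setminus\{p\}$ and vanishes on $\de D\setminus\{p\}$, and
its sublevel sets are the horospheres with center $p$. So the boundary
of a horosphere, with $p$ removed, is a level set of $\Lambda$ in $D$.
Since $D$ is bounded and strongly convex, there is $R>0$ such that
\begin{equation}\label{outer}
2R\,\Re\la x-a,\nu_x\ra>\|x-a\|^2\quad\hbox{for all } x\in\de D,\ a\in D.
\end{equation}
In other words, $D$ lies in a ball of radius $R$ tangent at any given
boundary point. The next statement contains \cite[Theorem 4.1]{BPT}.
Its proof adds a quadratic term to the familiar averaging argument for
the convexity of Kobayashi balls.

\begin{teo}\label{convex}
Away from $p$, the boundary of each horosphere with center $p$ is
smooth and strongly convex, with principal curvatures at least $1/R$.
\end{teo}

\begin{proof}
Let $a,b\in D$ and $y\in\C^n$ with $\|y\|\leq\|a-b\|^2/(8R)$. By
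\eqref{outer}, for every $x\in\de D$,
\[
\Re\Big\la x-\frac{a+b}2-y,\nu_x\Big\ra>
\frac{\|x-a\|^2+\|x-b\|^2}{4R}-\|y\|\geq0.
\]
Hence $\frac{a+b}2+y\in D$.

Now let $a\neq b$, let $\vp,\psi\in\A$ be geodesics with $\vp(0)=a$
and $\psi(0)=b$, and put $e=(a-b)/\|a-b\|$. For any unit vector $\xi$
consider the holomorphic map
\[
f:=\frac{\vp+\psi}{2}+\frac{\la\vp-\psi,e\ra^2}{8R}\,\xi.
\]
By the previous paragraph $f(\D)\subset D$. The last term vanishes to
second order at $1$, so $f\in\A$ and $N(f)=(\Lambda(a)+\Lambda(b))/2$.
Corollary \ref{discformula} gives
\[
\Lambda\Big(\frac{a+b}2+\frac{\|a-b\|^2}{8R}\,\xi\Big)\leq
\frac{\Lambda(a)+\Lambda(b)}2.
\]
By \eqref{leaf}, $\nabla\Lambda\neq0$ everywhere in $D$, so the level
sets are smooth. Take $a=z+tv$, $b=z-tv$ and
$\xi=\nabla\Lambda(z)/\|\nabla\Lambda(z)\|$. Comparing the terms of
order $t^2$, we find that the real Hessian satisfies
\[
\Hess(\Lambda)_z(v,v)\geq\frac{\|\nabla\Lambda(z)\|}{R}\,\|v\|^2,
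\qquad v\in\C^n.
\]
For $v$ tangent to the level set, this is the asserted bound.
\end{proof}

\section{Uniqueness}\label{unique}

We begin with \cite[Theorem 7.1]{BPT}, which follows from extremality
essentially as in that paper.

\begin{teo}
Let $u\in\ps(D)\cap L^\infty_{loc}(D)$ satisfy $(dd^cu)^n=0$. If $u$
tends to $0$ at every point of $\de D\setminus\{p\}$ and $u/\Om$ tends
to $1$ at $p$, then $u=\Om$.
\end{teo}

\begin{proof}
By \eqref{limit}, $u\in\Sp$, so $u\leq\Om$. For $\epsilon>0$, the
hypotheses give $(1+\epsilon)\Om-\epsilon\leq u$ outside a compact
subset of $D$. By the comparison principle of Bedford and Taylor
\cite{BT}, this inequality holds in all of $D$. Let $\epsilon\to0$.
\end{proof}

The next theorem is \cite[Theorem 7.3]{BPT} when $u$ is of class
$C^2$. Wang \cite{Wa} removed that assumption, also in strongly linearly
convex domains. We borrow from \cite{Wa} the device of touching $u$ by
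a smooth function along a geodesic. The holomorphy of the gradient
along that geodesic is used in both papers. They then analyze Jacobi
fields at $p$, whereas we look at the rest of the boundary circle.

We use the following facts from \cite[Theorem 3]{CHL}. The map
$\Phi_p=(\Phi_1,\ldots,\Phi_n)$ is a diffeomorphism of $D$ onto $\B^n$.
It extends to a homeomorphism of the closures which sends $p$ to $e_1$
and is smooth on $\overline D\setminus\{p\}$. Consequently
\[
\pi:=\frac{(\Phi_2,\ldots,\Phi_n)}{1-\Phi_1}
\]
is smooth on $\overline D\setminus\{p\}$. On $D$ it is a submersion
onto $\C^{n-1}$, whose fibers are the images of the geodesics
$\vp\in\A$. Each such $\vp$ maps $\de\D\setminus\{1\}$ into
$\de D\setminus\{p\}$.

\begin{teo}
Let $u\in\ps(D)$ tend to $0$ at every point of $\de D\setminus\{p\}$.
Then $u$ is harmonic along all geodesics $\vp\in\A$ if and only if
$u=c\,\Om$ for a constant $c\geq0$.
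\end{teo}

\begin{proof}
The ``if'' part is \eqref{leaf}. For the converse, $u\leq0$ as in the
proof of Theorem \ref{extremal}. By the Herglotz representation, each
$u\circ\vp$ is a nonpositive multiple of $P$. Thus $u=(c\circ\pi)\Om$
for a function $c:\C^{n-1}\to[0,\infty)$, which is lower semicontinuous
because $u$ is upper semicontinuous.

Fix $a\in\C^{n-1}$ and $\epsilon>0$. The function
$c(v)+\epsilon\|v-a\|^2$ attains its minimum $m$ at some point $v_0$.
Put $g(v)=m-\epsilon\|v-a\|^2$ and $\tilde u=(g\circ\pi)\Om$, and let
$\vp\in\A$ be a geodesic with image $\pi^{-1}(v_0)$. The smooth
function $\tilde u$ satisfies $\tilde u\geq u$, with equality on
$\vp(\D)$. By the sub-mean value inequality for $u$, the Levi form of
$\tilde u$ is positive semidefinite at the points of $\vp(\D)$. Since
$\tilde u\circ\vp$ is harmonic, $\vp'$ lies in the kernel of this
form. Therefore
\[
\frac{\de}{\de\overline\zeta}\Big(\frac{\de\tilde u}{\de z_j}\circ\vp\Big)
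=\sum_{k=1}^n\Big(\frac{\de^2\tilde u}{\de z_j\de\overline z_k}\circ\vp\Big)
\overline{\vp_k'}=0,\qquad j=1,\ldots,n.
\]
The same holds for $\Om$ in place of $\tilde u$. So the functions
\[
\Big(\frac{\de\tilde u}{\de z_j}-g(v_0)\frac{\de\Om}{\de z_j}\Big)\circ\vp
=-\frac{P}{N(\vp)}\,\Big(\frac{\de(g\circ\pi)}{\de z_j}\circ\vp\Big)
\]
are holomorphic in $\D$. The right-hand side tends to $0$ at every
point of $\de\D\setminus\{1\}$, so by reflection it vanishes
identically. As $g$ is real and $\pi$ is a submersion, we get
$dg_{v_0}=0$, that is, $v_0=a$.

Hence $c(a)\leq c(v)+\epsilon\|v-a\|^2$ for all $v$. Since $a$ and
$\epsilon$ are arbitrary, $c$ is constant.
\end{proof}

\section{The reproducing formula}\label{reproduce}

For completeness we recall how \eqref{normal} leads to
\cite[Theorem 8.2]{BPT}. The deduction is the one given there, and the
normalizing constant is as in \cite{BST}. Let
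$d^c=i(\overline\de-\de)$ and, for a defining function $\varrho$ of
$D$, put
\[
\omega_{\de D}:=\frac{(dd^c\varrho)^{n-1}\wedge d^c\varrho}
{\|\nabla\varrho\|^n}\Big|_{\de D}.
\]
If $\varrho$ is multiplied by a positive smooth function $g$, both the
numerator and the denominator are multiplied by $g^n$ on $\de D$. So
$\omega_{\de D}$ does not depend on $\varrho$.

\begin{teo}
For every $F\in\ps(D)\cap C^0(\overline D)$ and every $z\in D$,
\begin{equation*}
\begin{split}
(2\pi)^nF(z)={}&\int_{x\in\de D}F(x)\,|\Omega_{D,x}(z)|^n\,\omega_{\de D}(x)\\
&-\int_D|L_{D,z}|\,dd^cF\wedge(dd^cL_{D,z})^{n-1}.
\end{split}
\end{equation*}
\end{teo}

\begin{proof}
By \cite{Le}, $L_{D,z}$ is smooth on $\overline D\setminus\{z\}$.
Demailly's formula \cite[Th\'eor\`eme 5.1]{De} is then the identity
above, with the boundary measure
$(dd^cL_{D,z})^{n-1}\wedge d^cL_{D,z}|_{\de D}$ in place of
$|\Omega_{D,x}(z)|^n\omega_{\de D}(x)$. By \eqref{normal},
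$\|\nabla L_{D,z}(x)\|=|\Omega_{D,x}(z)|>0$ for $x\in\de D$. We may
therefore take $\varrho=L_{D,z}$ near $\de D$, and the two measures
coincide.
\end{proof}

\end{document}
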